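# Theorems-as-Derivations: The Exact Deductive Strength of Differential Refinement Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Safety proofs and refactorings of hybrid systems are checked against a small list of axioms, which cannot be complete. Known completeness theorems therefore assume an undecidable oracle or restrict the formulas. We determine exactly what the axioms prove on their own. A formula of differential refinement logic (dRL) follows from the axioms of differential dynamic logic (dL) and the definition of refinement if and only if second-order arithmetic proves it valid. This covers refinement, liveness and arbitrary nestings of modalities, without any robustness assumption. When real induction is restricted to semialgebraic formulas, the derivable safety properties are exactly those provable in Peano arithmetic. For closed evolution domains, these already follow from differential invariants, cuts and ghosts. Consequently, no refactoring justified in second-order arithmetic needs a further axiom, and robustly safe compact systems are derivably safe for unbounded time.

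## 1 Introduction

Proofs about cyber-physical systems are trusted because a small kernel checks them. New proof techniques should therefore be derived from the axioms of that kernel. Prebet and Platzer [19] do this for refactorings of hybrid programs, which they obtain as theorems of dRL. Yet their ghost refactorings required new axioms, and nothing indicates whether the next refactoring will require more. Behind this lies a question about the whole deductive approach. If an ordinary mathematical argument shows that a hybrid system is safe, or refines another one, must there be a derivation?

This paper answers yes and locates the exact boundary. The full calculus proves precisely the properties of hybrid systems that are provable in second-order arithmetic $\mathsf Z_2$, a standard framework for classical analysis [21]. Its part that is used for invariance proofs yields precisely the safety properties provable in Peano arithmetic $\mathsf{PA}$.

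To see the difficulty, consider $x'=1+x^2$. Differential invariants say that certain polynomial inequalities are preserved along it. They mention neither the tangent function nor its blow-up. Likewise, a loop around $x:=*$ picks a new real number in each iteration, but the logic has no variables for sequences. A mathematical proof, in contrast, usually begins by taking a run of the system. The main work is to recover runs from the axioms.

**Contributions.** We characterize provability at three levels: safety with closed domains (Theorem 1), general safety (Theorem 2), and all formulas (Theorem 3). The central step shows that differential invariants, cuts and ghosts, combined with loop induction, force every reachable state onto the exact solution. The theorems also hold for dL, by deleting refinement from all statements and proofs. We apply them to kernel extensions, to robust safety, and to separating the calculi.

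**Related Works.** Platzer [12] proved dL complete relative to its continuous fragment and, with an additional Euler axiom, relative to its discrete fragment. Both fragments serve as undecidable oracles. Completeness without an oracle is known for invariants [16, 11], open properties of compact initial value problems [14], robust reachability [1], and robust safety of differential equations over bounded time [15]. Each of these results treats a fragment and leaves open what is derivable outside it.

Discrete program logics have been compared with Peano arithmetic by Bergstra and Tucker [4] and with second-order logic by Leivant [8, 9]. Our use of nonstandard models follows the tradition of Andréka, Németi and Sain [2]. Those works do not involve differential equations. Our argument for flows uses barrier certificates [17], the Darboux rule of Platzer and Tan [16], and error bounds for numerical solutions in the spirit of [12, 14].

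## 2 Background: Differential Refinement Logic and Arithmetic

### 2.1 Syntax

Terms $e,d$ are integer polynomials in variables $x$ and differential variables $x'$. Formulas and hybrid programs have the usual semantics [18] and are given by

$$\phi,\psi ::= e\le d\mid\neg\phi\mid\phi\land\psi\mid\forall x\,\phi\mid[\alpha]\phi\mid\alpha\le\beta,$$

$$\alpha,\beta ::= {?\psi}\mid x:=e\mid x:=*\mid x'=f\,\&\,Q\mid\alpha\cup\beta\mid\alpha;\beta\mid\alpha^*.$$

The refinement $\alpha\le\beta$ says that $\beta$ can reach every state that $\alpha$ can reach. In a differential equation, $x$ is a vector and $f$ contains no differential variables. The domain $Q$ is any formula without free differential variables. We write $\dot e$ for the Lie derivative of $e$.

**Definition 1 (Safety formula).** A formula is *semialgebraic* if it contains no programs. A program is *plain* if its tests and domains are semialgebraic. *Safety formulas* are built from semialgebraic formulas by $\land$, $\lor$, $\forall$ and $[\alpha]$ with $\alpha$ plain. A safety formula *has closed domains* if each of its evolution domains is closed in the evolving variables, for all values of the other variables.

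Thus $P\to[\alpha]S$ is a safety formula when $P,S$ are semialgebraic and $\alpha$ is plain. Having closed domains places no restriction on tests or postconditions.

### 2.2 Calculus

We use three schematic calculi. Each contains first-order logic, real arithmetic and the dynamic logic axioms of Appendix A. Below, $y$ is fresh, $e$ has no differential variables, and $\succcurlyeq$ is $\ge$ or $>$. The calculus $\mathsf{dRL}_0$ has these further axioms:

- (DW) $[x'=f\,\&\,Q]Q$
- (DE) $[x'=f\,\&\,Q]\,x'=f$
- (DC) $[x'=f\,\&\,Q]C\to([x'=f\,\&\,Q]\phi\leftrightarrow[x'=f\,\&\,Q\land C]\phi)$
- (DI) $\big(Q\to e\succcurlyeq0\land[x'=f\,\&\,Q]\dot e\ge0\big)\to[x'=f\,\&\,Q]e\succcurlyeq0$
- (DG) $[x'=f\,\&\,Q]\phi\leftrightarrow\exists y\,[x'=f,\,y'=ay+b\,\&\,Q]\phi$
- ($\le$def) $\alpha\le\beta\leftrightarrow\forall y\,(\langle\alpha\rangle x=y\to\langle\beta\rangle x=y)$

In ($\le$def), $x$ lists all variables of $\alpha$ and $\beta$, including differential ones. The calculus $\mathsf{dRL}_1$ adds:

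- (DX) $x=y\land Q\to\langle x'=f\,\&\,Q\rangle x=y$
- (DR) $[x'=f\,\&\,P]Q\to([x'=f\,\&\,Q]\phi\to[x'=f\,\&\,P]\phi)$
- (D;) $[x'=f\,\&\,Q]\phi\to[x'=f\,\&\,Q][x'=f\,\&\,Q]\phi$
- (DS) $\langle t'=1\,\&\,Q(t)\rangle t=y\leftrightarrow t\le y\land\forall s\,(t\le s\le y\to Q(s))$
- (Uniq) $\langle x'=f\,\&\,P\rangle\phi\land\langle x'=f\,\&\,Q\rangle\phi\to\langle x'=f\,\&\,P\land Q\rangle\phi$
- (Cont) $x=y\land f\ne0\land e>0\to\langle x'=f\,\&\,e>0\rangle x\ne y$
- (Dadj) $\langle x'=f(x)\,\&\,Q(x)\rangle x=y\leftrightarrow\langle y'=-f(y)\,\&\,Q(y)\rangle y=x$

It also has real induction (RI) for *semialgebraic* $P$ and $Q$:

$$\begin{aligned}[x'=f\,\&\,Q]P\leftrightarrow{}&\forall y\,[x'=f\,\&\,Q\land(P\lor x=y)]\\&\big(x=y\to P\land(\langle x'=f\,\&\,Q\rangle x\ne y\to\langle x'=f\,\&\,P\rangle x\ne y)\big).\end{aligned}$$

The calculus $\mathsf{dRL}_2$ allows (RI) for all domain formulas $P,Q$.

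Up to formulation, the axioms for differential equations are those of [13, 16]. The guard $f\ne0$ replaces the convention that every equation contains a clock. The equivalence ($\le$def) comes from [10] and is used semantically in [19]. We take it as an axiom.

### 2.3 Arithmetic

We follow Simpson [21]. The theory $\mathsf Z_2$ has comprehension for all formulas about numbers and sets of numbers. Its subsystem $\mathsf{ACA}_0$ has comprehension for *arithmetical* formulas, those without set quantifiers. The still weaker $\mathsf{WKL}_0$ has recursive comprehension and weak König's lemma. We write $\mathsf{WKL}$ for $\mathsf{WKL}_0$ with induction for all formulas. Both $\mathsf{ACA}_0$ and $\mathsf{WKL}$ are conservative over $\mathsf{PA}$ (Appendix A).

Reals, sequences of reals and continuous functions are coded by sets as usual. Writing out the semantics turns each formula $\phi$ and program $\alpha$ into formulas $\phi^\sharp(\nu)$ and $\alpha^\sharp(\nu,\omega)$ of second-order arithmetic, where the states $\nu,\omega$ are tuples of reals. For a loop, the translation asserts a finite sequence of states whose neighbors are related by the body. For a differential equation, it asserts a solution on some interval $[0,r]$ along which $Q^\sharp$ holds. For a theory $T$, the statement $T\vdash\phi^\sharp$ refers to the universal closure. It means that $T$ proves $\phi$ valid.

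## 3 Three Levels of Provability

The upper bounds come from formalizing soundness. The lower bounds come from finding a model of arithmetic inside every model of the calculus. Proofs for this section are in Appendices B and C.

**Lemma 1 (Soundness in arithmetic).** If $\mathsf{dRL}_1\vdash\phi$, then $\mathsf{WKL}\vdash\phi^\sharp$. If $\mathsf{dRL}_2\vdash\phi$, then $\mathsf Z_2\vdash\phi^\sharp$.

**Definition 2 (Model).** A *model* of a calculus is a real closed field $K$ with a relation $\nu\Vdash\phi$ between $K$-valued states and formulas. The relation obeys the usual clauses for inequalities, $\neg$, $\land$ and $\forall$, and depends only on the free variables of $\phi$. Every derivable formula holds in every state. A subset of $K^n$ is *definable* if it has the form $\{a:\nu[x\mapsto a]\Vdash\phi\}$.

**Lemma 2 (Models).** The following hold for each of the three calculi.

1. A formula that holds in all states of all models is derivable.
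2. In a model, each program $\alpha$ has a definable transition relation $\to_\alpha$ that changes only its bound variables. Modalities and refinements obey their usual clauses for these relations. Tests, assignments, $\cup$ and $;$ have their usual meaning.
3. The relation $\to_{\alpha^*}$ is the union of the identity and $\to_{\alpha;\alpha^*}$. A definable set closed under $\to_\alpha$ is closed under $\to_{\alpha^*}$.
4. Let $N\subseteq K$ be defined by $\mathrm{nat}(n)\equiv\langle(n:=n-1)^*\rangle n=0$. Let $\mathcal M$ consist of $N$ and its definable subsets. Then $\mathcal M\models\mathsf{ACA}_0$. The field $K$ is an ordered subfield of the reals $R$ of $\mathcal M$ and contains the rationals of $\mathcal M$. Every relation on $K$ that is arithmetical in $\mathcal M$, with parameters, is definable.

Fix the values of the variables other than $x$. Then $x'=f\,\&\,Q$ gives a polynomial vector field over $K$ and a definable set $Q\subseteq K^n$. Its transition relation is a relation on $K^n$, since the initial value of $x'$ is irrelevant and (DE) fixes the final one. The word *reachable* refers to this abstract relation. A *solution* is an actual function in $\mathcal M$.

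### 3.1 Closed Safety

Induction in a model applies only to definable sets, while $\alpha^\sharp$ quantifies over sequences and functions. Compactness removes these quantifiers, even when tests and domains are not closed.

**Lemma 3 (Arithmetical reachability).** For plain $\alpha$, the formula $\alpha^\sharp$ is equivalent to a $\Sigma^0_2$ formula. The validity of a safety formula $\phi$ is equivalent to a $\Pi^0_2$ sentence $\phi^\flat$ of first-order arithmetic. These equivalences are provable both in $\mathsf{ACA}_0$ and in $\mathsf{WKL}$.

**Lemma 4 (Flow).** In a model of $\mathsf{dRL}_0$, let $x_1$ be reachable from $x_0$ by $x'=f\,\&\,Q$. Then there is a solution $\xi:[0,r]\to R^n$ from $x_0$ to $x_1$ such that the times $t$ with $\xi(t)\in Q$ are dense in $[0,r]$ and include $0$ and $r$.

The proof adds a fast ghost clock, relative to which the equation cannot blow up. A polynomial barrier then extends an error bound by one Euler step. Its coefficients depend on the step, but its degree is four. Induction over $N$ chains the steps for all step sizes, so the error is zero.

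**Theorem 1 (Closed safety).** For every safety formula $\phi$ with closed domains,

$$\mathsf{dRL}_0\vdash\phi\iff\mathsf{ACA}_0\vdash\phi^\sharp\iff\mathsf{PA}\vdash\phi^\flat .$$

### 3.2 General Safety

Lemma 4 still allows a solution to violate a domain such as $x\ne0$ at isolated times. Semialgebraic real induction excludes this.

**Lemma 5 (Crossing).** In a model of $\mathsf{dRL}_1$, the solution in Lemma 4 can be chosen so that $\xi(t)\in Q$ whenever $e\circ\xi$ has a simple zero at $t$ for some $e\in K[x]$. If $K=R$, then $\xi(t)\in Q$ for all $t\in[0,r]$.

**Theorem 2 (Safety).** For every safety formula $\phi$,

$$\mathsf{dRL}_1\vdash\phi\iff\mathsf{ACA}_0\vdash\phi^\sharp\iff\mathsf{PA}\vdash\phi^\flat .$$

### 3.3 Refinement and Liveness

Refinements and diamonds assert that runs exist. A run constructed in $\mathcal M$ is of no use if it passes through points outside $K$. Unrestricted real induction fills these gaps.

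**Lemma 6 (Comprehension).** In a model of $\mathsf{dRL}_2$, we have $K=R$ and $\mathcal M\models\mathsf Z_2$. Every relation on $K$ given by a second-order formula of $\mathcal M$ is definable.

**Lemma 7 (Exact flow).** In a model of $\mathsf{dRL}_2$, the point $x_1$ is reachable from $x_0$ by $x'=f\,\&\,Q$ if and only if some solution from $x_0$ to $x_1$ stays in $Q$.

**Theorem 3 (Exact strength).** For every dRL formula $\phi$,

$$\mathsf{dRL}_2\vdash\phi\iff\mathsf Z_2\vdash\phi^\sharp .$$

Moreover, $\mathsf{dRL}_2$ proves $\phi$ equivalent to a first-order formula built from polynomial inequalities and $\mathrm{nat}$.

## 4 Applications

### 4.1 Closing the Kernel

Call an axiom or rule *$T$-sound* if, for each instance, $T$ proves that validity of the premises implies validity of the conclusion. Lemma 1 extends to such additions, so Theorems 1–3 give the following.

**Corollary 1.** Adding $\mathsf Z_2$-sound axioms and rules to $\mathsf{dRL}_2$ yields no new theorems. Adding $\mathsf{WKL}$-sound ones to $\mathsf{dRL}_1$ yields no new safety theorems, and its safety theorems with closed domains are all derivable in $\mathsf{dRL}_0$.

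The refinement axioms of [18, 19] are $\mathsf{WKL}$-sound. As in Lemma 1, their proofs need only relational reasoning, induction along a loop, and the facts (F1) of Appendix A. Theorems 1 and 2 therefore remain exact when these axioms are added.

The techniques of [19] do not directly handle refactorings that add behavior. Theorem 3 covers them too. An implication $[C(\beta)]\phi\to[C(\alpha)]\phi$ is derivable whenever $\mathsf Z_2$ proves it, whether or not $\alpha$ refines $\beta$. It also covers generic refactorings stated with unknown predicates.

**Corollary 2.** The equivalence in Theorem 3 holds for formulas with uninterpreted predicate symbols, if these are added to $\mathsf Z_2$ as extensional predicates of reals and allowed in comprehension.

*Proof.* Add the symbols to the first-order language in the proof of Lemma 2. Since $K=R$, their interpretations expand $\mathcal M$. The proofs of Lemma 1, Lemma 6 and Theorem 3 apply unchanged to the expanded language. ∎

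An unknown program on a fixed vector $x$ can thus be represented, up to ghost variables $y$, by $y:=*;\,?p(x,y);\,x:=y$.

### 4.2 Robust Safety for Unbounded Time

The theorems turn a mathematical argument about certificates into a completeness result. Let $I,Q,U\subseteq\mathbb R^n$ and $J\subseteq\mathbb R^{2n}$ be compact sets defined by semialgebraic formulas, and let $f$ mention only $x$. Put $\mathit{flow}\equiv(x'=f\,\&\,Q)$ and $\mathit{jump}\equiv(y:=*;\,?J(x,y);\,x:=y)$. Consider

$$\phi\;\equiv\;I\to[(\mathit{flow};\mathit{jump})^*;\mathit{flow}]\,\neg U .$$

A *step* is either a flow of duration 1, or a flow of duration at most 1 followed by a jump. A point is *critical* if a flow of duration at most 1 leads from it to $U$. Call $\phi$ *robust* if, for some $\varepsilon>0$, no sequence of steps leads from $I$ to a critical point, even when the state is displaced by up to $\varepsilon$ at the start and after each step.

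**Corollary 3.** If $\phi$ is robust, then $\mathsf{dRL}_0\vdash\phi$.

*Proof.* Cover $I$, $Q$ and the range of $J$ by finitely many closed rational boxes of diameter at most $\varepsilon$. Draw an edge $A\to B$ if some step leads from $A$ to $B$. Mark the boxes accessible in this graph from those that meet $I$. Then no unmarked box meets $I$, and no step leads from a marked box to an unmarked one. By robustness, no marked box contains a critical point.

Each of these finitely many facts denies that certain points and solutions satisfy closed conditions. Closed semialgebraic sets are positive combinations of weak inequalities [5, Theorem 2.7.2]. By compactness, the bounds used to code solutions in the proof of Lemma 3 can be fixed in advance. By (F2), each fact is therefore provably equivalent to a true $\Sigma^0_1$ sentence, so $\mathsf{ACA}_0$ proves it.

By induction on integer times within a flow, and then on loop iterations, $\mathsf{ACA}_0$ proves that a run is in a marked box after each step. Hence it proves $\phi^\sharp$, and Theorem 1 applies. ∎

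Such grid certificates are known from semidecision procedures [3, 6, 20]. The fragments of [1, 14, 15] do not contain these formulas, in which both time and the number of jumps are unbounded under a box.

### 4.3 A Refactoring That Needs Full Real Induction

**Corollary 4.** Some refinement between plain programs without differential equations is derivable in $\mathsf{dRL}_2$ but not in $\mathsf{dRL}_1$. The same is true of some safety formula for a single differential equation on a bounded time interval.

*Proof.* Matiyasevich's theorem is provable in $\mathsf{PA}$ [7]. So there is an integer polynomial $D(a_1,\dots,a_n)$ such that $\mathsf{PA}$ proves that $\mathrm{Con}(\mathsf{PA})$ holds if and only if $D$ has no integer zero. Let

$$\alpha\equiv a:=0;\Big(\bigcup_i(a_i:=a_i+1\cup a_i:=a_i-1)\Big)^*.$$

Provably in $\mathsf{WKL}$, the refinement $\alpha\le(\alpha;?D\ne0)$ is valid if and only if $\mathrm{Con}(\mathsf{PA})$ holds. The same is true of the following formula, where $0\le i\le n$:

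$$\begin{aligned}&t=0\land a_0=1\land\bigwedge_i(s_i=0\land c_i=1)\to{}\\&\qquad[t'=1,\,s_i'=a_ic_i,\,c_i'=-a_is_i\,\&\,t\le4]\Big(t\ge3\land\bigwedge_is_i=0\to D\ne0\Big).\end{aligned}$$

Indeed $s_i=\sin(a_it)$, so the premise of the postcondition says that $t=\pi$ and all $a_i$ are integers. Now $\mathsf Z_2$ proves $\mathrm{Con}(\mathsf{PA})$ and $\mathsf{WKL}$ does not. Apply Theorem 3 and Lemma 1. ∎

## 5 Conclusion

The calculus proves the same properties of hybrid systems as second-order arithmetic. With semialgebraic real induction, it proves the same safety properties as Peano arithmetic. A valid refactoring can thus lack a derivation in $\mathsf{dRL}_2$ only if its correctness is independent of $\mathsf Z_2$.

The results give no useful bound on the length of derivations, and these may use loop invariants that contain modalities. They also do not cover the program constants of uniform substitution, which act on infinitely many variables. A natural next step is an efficient translation of arithmetical proofs into derivations.

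## A Additional Axioms and Facts

All three calculi contain the valid semialgebraic formulas and first-order logic with equality. The latter includes vacuous quantification and, for distinct variables $x,y$, the equality axiom

$$(=)\qquad x=y\to(\phi\leftrightarrow\forall x\,(x=y\to\phi)).$$

They have the rule (G), from $\phi$ infer $[\alpha]\phi$, and the following axioms [12, 18]:

- (K) $[\alpha](\phi\to\psi)\to([\alpha]\phi\to[\alpha]\psi)$
- (V) $\phi\to[\alpha]\phi$, if $\alpha$ binds no free variable of $\phi$
- (B) $\forall y\,[\alpha]\phi\leftrightarrow[\alpha]\forall y\,\phi$, if $y$ does not occur in $\alpha$
- $[x:=e]\phi(x)\leftrightarrow\phi(e)$, for admissible substitutions
- $[x:=*]\phi\leftrightarrow\forall x\,\phi$ and $[?\psi]\phi\leftrightarrow(\psi\to\phi)$
- $[\alpha\cup\beta]\phi\leftrightarrow[\alpha]\phi\land[\beta]\phi$ and $[\alpha;\beta]\phi\leftrightarrow[\alpha][\beta]\phi$
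- (Unfold) $[\alpha^*]\phi\leftrightarrow\phi\land[\alpha][\alpha^*]\phi$
- (I) $[\alpha^*](\phi\to[\alpha]\phi)\to(\phi\to[\alpha^*]\phi)$
- (Arch) $\langle(x:=x-1)^*\rangle x\le0$, a consequence of the usual convergence axiom

We use four known facts.

**(F1)** $\mathsf{WKL}_0$ proves that the reals form a real closed field. It proves that continuous functions on compact intervals are uniformly continuous and integrable, and attain their extrema and intermediate values. It also proves Picard's theorem [21, II.4, II.6, IV.2, IV.8]. The usual proofs then give the mean value and Taylor theorems and uniqueness for polynomial and linear differential equations. They give global solutions for scalar linear equations and for bounded Lipschitz vector fields.

**(F2)** If $\pi$ is $\Pi^0_1$, then $\mathsf{WKL}_0$ proves $\exists X\,\pi$ equivalent to a $\Pi^0_1$ formula in the remaining free variables [21, Lemma VIII.2.4].

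**(F3)** Every model of $\mathsf{PA}$ expands to a model of $\mathsf{ACA}_0$, and $\mathsf{ACA}_0$ proves that $\mathsf{WKL}_0$ has a countable coded $\omega$-model [21, IX.1, VIII.2]. Set quantifiers over a coded model are number quantifiers, so that model satisfies full induction. Hence $\mathsf{ACA}_0$ and $\mathsf{WKL}$ are conservative over $\mathsf{PA}$.

**(F4)** Over a real closed field $K$, a continuous semialgebraic function on a closed semialgebraic set is bounded in absolute value by $c(1+|z|^2)^k$, for some $c\in K$ and standard $k$ [5, Proposition 2.6.2].

A *standard* number is a natural number of the metatheory. Dimensions and degrees of polynomials are always standard. Norms are Euclidean.

## B Proofs for Sections 3.1 and 3.2

We begin with an auxiliary lemma and the two lemmas common to all levels.

**Lemma 8 (Zeros).** For a polynomial vector field $f$ and a polynomial $p$, possibly with parameters, there is a standard $k$ such that $\mathsf{WKL}_0$ proves the following. Along a solution on $[0,r]$, either $p$ vanishes identically, or the Lie derivatives $p^{(0)},\dots,p^{(k-1)}$ have no common zero. In the second case, all sufficiently short subintervals contain fewer than $k$ zeros of $p$.

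*Proof.* Hilbert's basis theorem, applied in the metatheory, gives a polynomial identity $p^{(k)}=\sum_{j<k}q_jp^{(j)}$ with $k\ge1$. Along a solution, the vector $(p^{(j)})_{j<k}$ therefore satisfies a homogeneous linear equation. By uniqueness it vanishes everywhere or nowhere.

In the second case its norm has a positive minimum. By uniform continuity, on every sufficiently short interval some $p^{(j)}$ with $j<k$ has no zero. Rolle's theorem gives the bound. ∎

*Proof (Lemma 1).* We use induction on the derivation. The logical rules and the axioms for discrete programs and refinement follow from the translation. Axiom (I) uses induction along a finite sequence of states, which both theories have for all formulas. So do the loop cases of the usual lemmas on free and bound variables, which justify the side conditions. Real arithmetic follows from (F1) and the completeness of the theory of real closed fields. The sequence $x,x-1,x-2,\dots$ witnesses (Arch).

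The axioms (DW), (DE), (DX) and (DS) are immediate. The axioms (DC), (DR), (D;) and (Dadj) follow by restricting, concatenating and reversing solutions. By (F1), we obtain (DI) from the mean value theorem, (DG) from the solvability of linear equations, (Uniq) from uniqueness, and (Cont) from local existence.

The forward direction of (RI) follows by concatenation. For the converse, suppose a solution $\xi$ on $[0,r]$ stays in $Q$ and ends outside $P$. Let $s$ be the infimum of the times at which $P$ fails, and put $y=\xi(s)$. Up to time $s$, the solution stays in $Q\land(P\lor x=y)$. So the right side of (RI) gives $P$ at $y$, and in particular $\xi(r)\ne y$. It then gives a solution of positive duration from $y$ inside $P$. By uniqueness, this contradicts the choice of $s$.

The infimum exists in $\mathsf Z_2$ for every $P$. For semialgebraic $P$ it exists in $\mathsf{WKL}$, as follows. By Lemma 8, split $[0,r]$ into equal cells on which each polynomial of $P$ vanishes identically or has at most a standard number of zeros. By induction there is a first cell on which $P$ fails somewhere. Signs are constant between consecutive zeros, so the infimum is one of these zeros or an endpoint of the cell. ∎

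*Proof (Lemma 2).* (1) Extend the language of ordered rings by a predicate $P_\psi(x)$ for each box formula or refinement $\psi$, where $x$ lists the variables of $\psi$. Let $\phi^\circ$ arise from $\phi$ by replacing its maximal such subformulas by their predicates. Let $T$ consist of the universal closures of $\phi^\circ$ for all derivable $\phi$.

Translate back by reading $P_\psi(e)$ as
$$\forall z\,(z=e\to\forall x\,(x=z\to\psi))$$
with $z$ fresh. Substitution for a free variable of this formula never enters a program. Hence first-order proofs translate into derivations. By $(=)$, the back-translation of $\phi^\circ$ is derivably equivalent to $\phi$. So $T\vdash\phi^\circ$ implies $\vdash\phi$.

Every first-order model of $T$ gives a model in the sense of Definition 2, so Gödel's completeness theorem proves the claim. The displayed formula also shows that definable relations are closed under first-order definitions and can be written in any variables. From now on, parameters from $K$ are held in fresh variables.

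(2) Let $x$ list the variables of $\alpha$, let $y$ be fresh, and put $\psi_y\equiv\forall x\,(x=y\to\psi)$. By $(=)$, we derive $\psi\leftrightarrow\exists y\,(x=y\land\psi_y)$. Then (G), (K), (B) and (V) give
$$\langle\alpha\rangle\psi\leftrightarrow\exists y\,\big((\langle\alpha\rangle x=y)\land\psi_y\big).$$
Define $\nu\to_\alpha\nu[x\mapsto b]$ to mean $\nu[y\mapsto b]\Vdash\langle\alpha\rangle x=y$. The display, applied to an equation $x=u$, shows that the choice of $y$ does not matter. For general $\psi$ it is the usual clause for diamonds. The other claims follow from (V), ($\le$def) and the program axioms, applied to equations and their negations.

(3) This restates (Unfold) and (I).

(4) By (3), $N$ contains $0$ and is closed under adding $1$. If a definable set has these two properties, its complement is closed under subtracting $1$ and omits $0$. By (3), the complement is then disjoint from $N$. So $N$ satisfies induction for definable sets. Induction shows that $N$ is the nonnegative part of a discretely ordered subring of $K$. Definable sets are closed under arithmetical definitions, so $\mathcal M\models\mathsf{ACA}_0$.

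The elements above all of $N$ form a definable set of positive elements that is closed under subtracting $1$. By (Arch) and (3), this set is empty. So every $a\in K$ has an integer part. The sequence $(2^{-j}\lfloor2^ja\rfloor)_{j\in N}$ is definable uniformly in $a$ and codes a real of $\mathcal M$. This map preserves sums, products and order, and it is injective because $N$ is cofinal in $K$. The uniformity gives the last claim. ∎

*Proof (Lemma 3).* We work in $\mathsf{WKL}_0$ with arithmetical induction, which is contained in both theories. Consider the relations equivalent to $\Sigma^0_2$ formulas, with set parameters allowed. They include the semialgebraic relations, by quantifier elimination. They are closed under $\land$, $\lor$ and existential number quantifiers. By collection, they are closed under bounded universal number quantifiers.

They are also closed under existential quantification over *bounded sequences of reals*. Given a bound $m$, code such a sequence by binary expansions of its terms divided by $m$, using the digits $-1,0,1$. Every sequence bounded by $m$ has a code. Every set can be read as a code, from which the terms are recursive. So (F2) applies.

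In particular, the class is closed under existential quantification over reals and under reflexive transitive closure. Both claims follow once differential equations are treated.

Rescale a solution of duration $r$ to a function $\xi$ on $[0,1]$ with $\xi'=rf(\xi)$. Such a function corresponds exactly to a bounded sequence $(\xi_u)$, indexed by the rationals in $[0,1]$, such that for some $m$ and all $u,v$,
$$|\xi_v-\xi_u|\le m|v-u|,\qquad|\xi_v-\xi_u-(v-u)rf(\xi_u)|\le m(v-u)^2 .$$
For fixed $m$ this condition is $\Pi^0_1$, and the values of $\xi$ at real arguments are recursive in the data. It remains to show that "$\xi$ stays in $Q$" is $\Sigma^0_2$.

Write $Q$ as a Boolean combination of sign conditions on polynomials $p_j$. Let $E(a,b)$ say that $0\le a<b\le1$, that $Q$ holds at $\xi(a)$ and $\xi(b)$, and that there are a number $l$ and a sign vector $\sigma$ satisfying $Q$ with the following property. For all $j$ and all rational $u\in[0,1]$, the value $w=p_j(\xi(a+u(b-a)))$ satisfies
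$$w=0\ \text{ if }\sigma_j=0,\qquad\sigma_jw\ge(u(1-u))^l\ \text{ if }\sigma_j\ne0 .$$
Then $E$ is $\Sigma^0_2$, and so is its reflexive transitive closure $E^*$. By continuity, $E(a,b)$ implies $Q$ throughout $[a,b]$. Hence $E^*(0,1)$ implies that $\xi$ stays in $Q$.

Conversely, let $\xi$ stay in $Q$, and suppose all $p_j$ have constant sign on $(a,b)$. If that sign is nonzero, any zeros at the endpoints have order below the $k$ of Lemma 8. Taylor's theorem near the endpoints and a positive minimum in between give $\sigma_jw\ge c(u(1-u))^k$ for some $c>0$. Since $u(1-u)\le1/4$, a larger exponent absorbs $c$. So $E(a,b)$ holds.

By Lemma 8, for some $n$ each cell $[i/n,(i+1)/n]$ consists of at most a standard number of such intervals. Now $\Sigma^0_2$ induction gives $E^*(0,i/n)$ for all $i\le n$. ∎

In the next two auxiliary lemmas, $Z$ is the set of points reachable from $z_0$ by $z'=F\,\&\,Q$.

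**Lemma 9 (Barrier).** In a model of $\mathsf{dRL}_0$, let $D\supseteq Z$ be closed and semialgebraic over $K$. Let $B\in K[z]$ satisfy $B(z_0)>0$, and suppose $\dot B>0$ on $D\cap\{B=0\}$. Then $B>0$ on $Z$.

*Proof.* The polynomial $B$ has no zero on the closed set $D\cap\{\dot B\le0\}$. By (F4), $-\dot B/B^2\le c(1+|z|^2)^k$ there, for some $c\ge0$. With $q=-c(1+|z|^2)^kB$, we get $\dot B\ge qB$ on all of $D$.

By (DC), this inequality may be added to the domain. The claim is now the Darboux rule of [16], which is derivable in $\mathsf{dRL}_0$. Its derivation adds ghosts $y'=-qy$ and $w'=qw/2$ starting at $1$, and uses (DI) and (DC) to prove first $yw^2=1$ and then $By>0$. ∎

**Lemma 10 (Connectedness).** In a model of $\mathsf{dRL}_1$, let $F$ have no zeros. Let $P,P'$ be disjoint open semialgebraic sets with $z_0\in P$ and $Z\subseteq P\cup P'$. Then $Z\subseteq P$.

*Proof.* By (DR) it suffices to show $[z'=F\,\&\,P\lor P']P$ at $z_0$. We check the right side of (RI). Let $y$ be reachable with the domain $D\equiv(P\lor P')\land(P\lor z=y)$. By (DW), $y\in P\cup P'$.

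Suppose $y\in P'$, so that $y\ne z_0$. By (Dadj), the reversed equation leads from $y$ to a different point with domain $D$. By (Cont), it also does so with an open ball inside $P'$ as its domain. By (Uniq), it does so with both domains at once. By (DW), the point reached lies in $P\cap P'$, a contradiction.

Hence $y\in P$. Now (Cont) for an open ball inside $P$, followed by (DW) and (DR), gives $\langle z'=F\,\&\,P\rangle z\ne y$ at $y$. ∎

*Proof (Lemma 4).* **A ghost clock.** Let $g=c(1+|x|^2)^k$ with $2k\ge\deg f$, and put $h=f/g$. For sufficiently large $c\in K$, the map $h$ is 1-Lipschitz and satisfies $|h|\le1$. This holds over $\mathbb R$ for all coefficients of $f$, because $f/(1+|x|^2)^k$ and its derivative are bounded. It transfers to $K$, and for the chosen $c$ it transfers from $K$ to $R$.

In $\mathcal M$, let $\gamma:[0,\infty)\to R^n$ solve $\gamma'=h(\gamma)$ with $\gamma(0)=x_0$. Let $Z$ be the set reachable from $(x_0,0)$ by
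$$x'=f,\ \tau'=g\ \&\ Q .$$
By (DG), $(x_1,\tau_1)\in Z$ for some $\tau_1$. By (DI), $\tau\pm(x_i-x_{0,i})\ge0$ on $Z$ for every $i$. So $\tau\ge0$ on $Z$, and $\tau=0$ implies $x=x_0$. We claim that
$$x=\gamma(\tau)\quad\text{for all }(x,\tau)\in Z.\tag{1}$$

**One Euler step.** Let $H(b,\varepsilon)$ say that $|x-\gamma(\tau)|\le\varepsilon$ for all $(x,\tau)\in Z$ with $\tau\le b$. This is definable by Lemma 2. For $b\ge0$ and $0<\delta\le\min(\varepsilon,1/4)$ in $K$, we show
$$H(b,\varepsilon)\ \Longrightarrow\ H(b+\delta,(1+16\delta)\varepsilon).\tag{2}$$

Choose $p\in K^n$ with $|p-\gamma(b)|\le\delta^2$. Put $u=\tau-b$ and $\ell(u)=p+u\,h(p)$. Since $\gamma'$ is 1-Lipschitz, for all $\tau\ge0$ we have
$$|\gamma(\tau)-\ell(u)|\le\delta^2+|u|\delta^2+u^2/2\le2\delta^2+u^2.\tag{3}$$
Let $\lambda=\varepsilon/\delta\ge1$, and define
$$\begin{aligned}\rho(u)&=\varepsilon+\lambda\big(3\delta^2+u^2+(u+2\delta)^2\big),\\ B&=\rho(u)^2-|x-\ell(u)|^2,\\ D&=\{u\ge0\}\cup\{|x-\ell(u)|\le\varepsilon+2\delta^2+u^2\}.\end{aligned}$$

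The set $D$ is closed, and it contains $Z$ by $H(b,\varepsilon)$ and (3). Its second part contains $(x_0,0)$, and $B>0$ on that part. So every zero of $B$ in $D$ has $u\ge0$. At such a zero $|x-\ell(u)|=\rho(u)$, and hence
$$|h(x)-h(p)|\le\min(2,\rho(u)+u).$$

This minimum is smaller than $\rho'(u)=4\varepsilon+4\lambda u$. For $u\ge1/2$, we have $\rho'(u)>2$. For $0\le u\le1/2$, we have
$$\rho(u)+u=\varepsilon(1+7\delta)+\lambda u(4\delta+2u)+u\le\tfrac{11}4\varepsilon+3\lambda u<\rho'(u).$$
Therefore, at every zero of $B$ in $D$,
$$\dot B=2g\big(\rho\rho'-(x-\ell)\cdot(h(x)-h(p))\big)\ge2g\rho\,\big(\rho'-|h(x)-h(p)|\big)>0 .$$

Lemma 9 gives $B>0$ on $Z$. For points of $Z$ with $0\le u\le\delta$, inequality (3) now yields
$$|x-\gamma(\tau)|\le\rho(\delta)+3\delta^2=\varepsilon+13\varepsilon\delta+3\delta^2\le(1+16\delta)\varepsilon .$$
Points with $u<0$ are covered by $H(b,\varepsilon)$. This proves (2).

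**All steps.** Let $\delta=1/m$ with $m\in N$ and $m\ge4$. We know $H(0,\delta)$. Induction in the model gives $H(j\delta,\delta(1+16\delta)^j)$ for all $j\in N$. Given $(x,\tau)\in Z$, choose $T\in N$ with $\tau\le T$ and take $j=mT$. Then $|x-\gamma(\tau)|\le3^{16T}/m$. This holds for all $m\ge4$ in $N$, which proves (1).

**The domain.** The values of $\tau$ on $Z$ are dense in $[0,\tau_1]$. Otherwise $Z$ lies in $D=\{\tau\le a\}\cup\{\tau\ge b\}$ for some rationals $0<a<b<\tau_1$ of $\mathcal M$. The polynomial $B=(a+b)/2-\tau$ has no zero on $D$. Lemma 9 then gives $\tau_1<(a+b)/2$, a contradiction.

By (DW) and (1), $\gamma(\tau)\in Q$ for each of these values, including $\tau_1$. Also $x_0\in Q$, since otherwise (DI) with $e=-1$ would make $Z$ empty. Finally, the change of time $t=\int_0^\tau ds/g(\gamma(s))$ is strictly increasing. It turns $\gamma$ on $[0,\tau_1]$ into the required solution $\xi$ of $x'=f$. ∎

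*Proof (Lemma 5).* Keep the notation of the preceding proof. The endpoints have been treated. Suppose that $e\in K[x,\tau]$ has a simple zero along $(\gamma(\tau),\tau)$ at some $\tau^*\in(0,\tau_1)$. After a change of sign, there are rationals $0<a<\tau^*<b<\tau_1$ such that $e$ is negative along the curve on $[a,\tau^*)$ and positive on $(\tau^*,b]$. The sets
$$P\equiv\tau<a\lor(\tau<b\land e<0),\qquad P'\equiv\tau>b\lor(\tau>a\land e>0)$$
are open and disjoint. They cover the whole curve except its point at $\tau^*$.

Since $(x_0,0)\in P$ and $(x_1,\tau_1)\in P'$, Lemma 10 shows that they do not cover $Z$. By (1), $(\gamma(\tau^*),\tau^*)\in Z$, so $\gamma(\tau^*)\in Q$ by (DW). The change of time preserves simple zeros, which gives the first claim. If $K=R$, then $e=\tau-\tau^*$ is available for every $\tau^*$. ∎

*Proof (Theorems 1 and 2).* The second equivalence follows from Lemma 3 and (F3). If $\phi$ is derivable, then $\mathsf{WKL}\vdash\phi^\flat$ by Lemmas 1 and 3, so $\mathsf{PA}\vdash\phi^\flat$ by (F3).

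Now suppose $\mathsf{ACA}_0\vdash\phi^\sharp$, and fix a model of the calculus in question. Semialgebraic formulas with parameters in $K$ have the same truth value in $K$ and $R$, since both fields are real closed. We show by induction on the programs $\alpha$ in $\phi$ that
$$\nu\to_\alpha\omega\ \Longrightarrow\ \mathcal M\models\alpha^\sharp(\nu,\omega).\tag{4}$$

Tests, assignments, $\cup$ and $;$ are immediate. For a loop $\beta^*$, consider the set of $K$-valued states $\omega$ with $(\beta^*)^\sharp(\nu,\omega)$. It is definable by Lemmas 3 and 2(4). It contains $\nu$, and by the induction hypothesis it is closed under $\to_\beta$. So Lemma 2(3) applies.

For a differential equation, take the solution $\xi$ of Lemma 4. We must show that the formula $Q$ holds in $R$ at every $\xi(t)$. If $Q$ is closed, this follows from density, which settles the case needed for Theorem 1.

For Theorem 2, let $0<t<r$. By Lemma 8, each polynomial in a quantifier-free form of $Q$ either has constant sign along $\xi$ near $t$, or has a zero of standard finite order at $t$. If all are of the first kind, density again gives $Q$ at $\xi(t)$. Otherwise some Lie derivative has a simple zero at $t$, and Lemma 5 applies. This proves (4).

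By (4) and induction on safety formulas, $\mathcal M\models\phi^\sharp(\nu)$ implies $\nu\Vdash\phi$. Since $\mathcal M\models\mathsf{ACA}_0$, the formula $\phi$ holds in all states of all models. It is derivable by Lemma 2(1). ∎

## C Proofs for Section 3.3

*Proof (Lemma 6).* We first show that a nonempty definable set $A\subseteq K$ that is bounded above has a supremum. Suppose it has none. Let $P(t)$ say that $t<a$ for some $a\in A$, and choose $t_0$ satisfying $P$. We check the right side of (RI) at $t_0$, for the equation $t'=1$ and the trivial domain.

If $y$ is reachable with domain $P\lor t=y$, then by (DS) we have $t_0\le y$, and $P$ holds on $[t_0,y)$. Then $P(y)$ holds, since otherwise $y$ would be the supremum. So $P$ holds on a neighborhood of $y$, and (DS) gives $\langle t'=1\,\&\,P\rangle t\ne y$ at $y$. Now (RI) and (DS) give $P(t)$ for all $t\ge t_0$, contradicting boundedness.

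For $s\in R$, the set $\{a\in K:a<s\}$ is definable. Its supremum equals $s$ because the rationals of $\mathcal M$ are dense. Hence $K=R$.

For $a\in K$, put $X_a=\{j\in N:\lfloor4^ja\rfloor\text{ is odd}\}$. Each $X_a$ is a set of $\mathcal M$. Conversely, every set $X$ of $\mathcal M$ equals $X_a$ for $a=\sum_{j\in X}4^{-j}$, which lies in $R=K$. So set quantifiers of $\mathcal M$ can be replaced by quantifiers over $K$. Every second-order formula of $\mathcal M$ therefore gives a definable relation. In particular, $\mathcal M$ satisfies full comprehension. ∎

*Proof (Lemma 7).* The forward direction follows from Lemmas 4, 5 and 6.

Conversely, let $\xi$ be a solution on $[0,r]$ from $x_0$ to $x_1$ that stays in $Q$. Add a fresh clock $t'=1$. By (DG), it suffices to show for every $t_0\in K$ that $\zeta(r)$ is reachable from $\zeta(0)$ with domain $Q$, where $\zeta(u)=(\xi(u),t_0+u)$.

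We first use the domain $D\equiv t\le t_0+r$. By the forward direction and uniqueness, every point reachable from $\zeta(u)$ with domain $D$ is some $\zeta(v)$ with $u\le v\le r$. Let $A$ be the definable set of those $u\in[0,r]$ for which $\zeta(u)$ is reachable from $\zeta(0)$ with domain $D$.

By (DX), $0\in A$. If $u\in(0,r]$ is not in $A$, apply Lemma 10 to $t<t_0+u$ and $t>t_0+u$. This shows that $A$ lies below $u$. So $A$ is an initial segment of $[0,r]$. Let $s$ be its supremum.

We claim that $s\in A$, and may assume $s>0$. Apply (Cont) to the reversed equation at $\zeta(s)$ with domain $t>t_0$. By the forward direction, this reaches some $\zeta(u)$ with $0<u<s$. All points reachable in this way satisfy $D$, so (DR) changes the domain to $D$. By (Dadj), $\zeta(s)$ is reachable from $\zeta(u)$ with domain $D$. Since $u\in A$, axiom (D;) gives $s\in A$.

If $s<r$, apply (Cont) at $\zeta(s)$ with domain $t<t_0+r$. Then (DR) and (D;) give an element of $A$ above $s$, which is impossible. Hence $r\in A$.

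Finally, all points reachable from $\zeta(0)$ with domain $D$ lie on $\zeta$ and so satisfy $Q$. By (DR), $\zeta(r)$ is reachable with domain $Q$. ∎

*Proof (Theorem 3).* One direction is Lemma 1. For the other, fix a model of $\mathsf{dRL}_2$. We prove by simultaneous induction on formulas and programs that
$$\nu\Vdash\phi\iff\mathcal M\models\phi^\sharp(\nu),\qquad\nu\to_\alpha\omega\iff\mathcal M\models\alpha^\sharp(\nu,\omega).\tag{5}$$

Since $K=R$, quantifiers and intermediate states range over the same values on both sides. Lemma 2(2) thus handles every construct except differential equations and loops. For a differential equation, use Lemma 7 and the induction hypothesis for its domain.

For a loop $\beta^*$, the forward direction is proved as in (4), with definability now supplied by Lemma 6. Conversely, let $\nu_0,\dots,\nu_k$ be a sequence in $\mathcal M$ whose neighbors are related by $\beta^\sharp$. By the induction hypothesis, they are related by $\to_\beta$. The statement $\nu_{k-i}\to_{\beta^*}\nu_k$ is definable in $i$. It holds for all $i\le k$ by Lemma 2(3) and induction in $N$. This proves (5).

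If $\mathsf Z_2\vdash\phi^\sharp$, then Lemma 6 and (5) show that $\phi$ holds in all states of all models. It is derivable by Lemma 2(1).

For the last claim, rewrite $\phi^\sharp$ as follows. Restrict its number quantifiers to $\mathrm{nat}$, replace its quantified sets by the sets $X_a$, and represent its free real variables by the codes from Lemma 2(4). The resulting formula does not depend on the model. By (5) it is equivalent to $\phi$ in every model, so the equivalence is derivable. ∎
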